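\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{quest}[theorem]{Question}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\X}{\mathcal X}
\newcommand{\J}{\mathcal J}
\newcommand{\NE}{\overline{\operatorname{NE}}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Proj}{Proj}

\title{Smooth Limits of Stable Manifolds in Arbitrary Dimension}
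\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\textbf{Keywords}: smooth limits; Moishezon manifolds; canonical models;
semismall resolutions; rational curves; stringy invariants.}
\thanks{\textbf{2020 Mathematics Subject Classification}:
Primary 32G05; Secondary 14D06, 14E30, 32J27.}

\begin{document}

\begin{abstract}
Let $X$ be a smooth limit of canonically polarized manifolds of any dimension.
We prove that $K_X$ is semiample if its base schemes are projective, if the
family has some K\"ahler smooth limit, or if the total space has a minimal model
with quotient singularities. In these cases $X$ is K\"ahler exactly when no
nonzero effective sum of rational curves is homologous to zero. We also show that base
change cannot create a smooth limit when the stable limit is nonsingular in
codimension two. In every dimension at least four we construct a family that has
smooth limits but no K\"ahler one.
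\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

A compact complex manifold is \emph{stable} if its canonical bundle is ample.
Let $\pi\colon\X\to\Delta$ be a proper holomorphic submersion over the unit
disc, with connected fibers $X_t$ of dimension $n\ge2$, and suppose that $X_t$
is stable for $t\ne0$. We call $X_0$ a \emph{smooth limit} of the family over
$\Delta^*=\Delta\setminus\{0\}$. One punctured family may have many smooth limits.
It has only one \emph{stable model} $g\colon Y\to\Delta$, whose central fiber
$Y_0$ is the canonical model of each of them.

Yau asked whether a manifold that deforms to a K\"ahler--Einstein manifold of
nonpositive scalar curvature must be K\"ahler
\cite[Chapter~IX, Problem~55]{SY94}. For $n\le3$, Li \cite{Li} proved that every
smooth limit is projective and has semiample canonical bundle. For $n\ge4$ he
constructed non-K\"ahler smooth limits, and showed in general that $K_{X_0}$ is
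big with no stable fixed divisor. This leaves the following problem.

\begin{quest}\label{quest:main}
For $n\ge4$, is every smooth limit a crepant resolution of $Y_0$? Which smooth
limits are K\"ahler, and is there always a K\"ahler one?
\end{quest}

The first part asks whether $K_{X_0}$ is nef. This is due to Wi\'sniewski
\cite{Wis91,Wis98} when $\pi$ is projective, and to Li, Liu and Rao \cite{LLR}
when $\pi$ is K\"ahler. Their arguments use a polarization of the whole central
fiber. Our principal result applies to non-K\"ahler central fibers in every dimension.

\begin{theorem}\label{thm:main}
Let $X_0$ be a smooth limit. Assume one of the following.
\begin{enumerate}
\item Every closed subspace of $X_0$ supported on the stable base locus
$\mathbf B(K_{X_0})$ is projective.
\item After a finite base change, the punctured family has some smooth limit
that is K\"ahler or has nef canonical bundle.
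\item There is a crepant modification $Y'\to Y$, isomorphic over $\Delta^*$,
such that $Y'$ has only quotient singularities.
\end{enumerate}
Then $K_{X_0}$ is semiample, and $X_0\to Y_0$ is a crepant semismall resolution.
\end{theorem}

Condition (1) holds, for example, if some neighborhood of $\mathbf B(K_{X_0})$
carries a positive line bundle. Conditions (2) and (3) concern only the punctured
family, so they control all of its smooth limits at once. We do not know whether
the conclusion holds with no hypothesis. The first part of
Question~\ref{quest:main} is therefore answered here only under (1), (2) or (3).

Hironaka's non-K\"ahler manifolds, and those of \cite{Li}, contain an effective
cycle homologous to zero. When $K_{X_0}$ is semiample this is the only obstruction.

\begin{theorem}\label{thm:kahler}
Let $X_0$ be a smooth limit with $K_{X_0}$ semiample. Then $X_0$ is K\"ahler if
and only if no nonzero effective sum of rational curves vanishes in
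$H_2(X_0,\Q)$. If $X_0$ is K\"ahler, every irreducible component of $\Sing Y_0$
has even codimension.
\end{theorem}

Villalobos-Paz \cite{VP} detects non-projectivity of a general Moishezon manifold
by a limit of effective cycles; Theorem~\ref{thm:kahler} gives an actual cycle.
The parity statement parallels a known property of symplectic singularities \cite{Kaledin}.

For surfaces, simultaneous resolution usually requires a base change. The next
theorem, which needs none of the hypotheses of Theorem~\ref{thm:main}, shows that
this is a codimension-two phenomenon.

\begin{theorem}\label{thm:descent}
Let $g\colon Y\to\Delta$ be flat and projective, with $K_Y$ a relatively ample
$\Q$-Cartier divisor and with smooth fibers over $\Delta^*$. Suppose that $Y_0$
has canonical singularities and is nonsingular in codimension two. If the
punctured family has a smooth limit after a finite base change, then it has the
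same smooth limit without base change.
\end{theorem}

\begin{corollary}\label{cor:filling}
Suppose in addition that $Y$ is smooth, or has only quotient singularities, and
that $Y_0$ is singular. Then there is no smooth limit, K\"ahler or not, after any
finite base change.
\end{corollary}

The corollary covers Lefschetz degenerations of stable manifolds for all $n\ge3$,
and it allows nonisolated singularities. For earlier obstructions to smooth
fillings see Voisin \cite{Voisin} and Wang \cite{Wang}. For K3 surfaces, descent
of good reduction was studied by Liedtke and Matsumoto \cite{LM}.

Li's examples are obtained by modifying a projective family, so they also have a
projective smooth limit. This need not happen.

\begin{theorem}\label{thm:example}
For every $n\ge4$ there is a family of stable $n$-folds over $\Delta^*$ that has
a smooth limit, but has no K\"ahler smooth limit after any finite base change.
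\end{theorem}

By \cite{Li}, the bound $n\ge4$ is sharp.

Here is the idea of Theorem~\ref{thm:main}. Under (1), we run through the
multiplier ideals of $K_{X_0}$ and contract a canonically negative curve on a
thickening of the base locus. We do not extend this contraction to $X_0$.
Instead we combine it with a small power of the norm of the pluricanonical
sections to produce Stein open sets in the nearby fibers. The Andreotti--Frankel
theorem then bounds the contracted locus from above, taking over the role of hard
Lefschetz in Wi\'sniewski's argument. Deforming rational curves in the total space
gives an incompatible lower bound.

Under (3), we compare stringy invariants in the manner of Batyrev \cite{Batyrev}
and Wang \cite{Wang}. A nonempty base locus would make the cohomology of $X_0$
larger than that of $Y'_0$, whereas smoothness of $\pi$ embeds the former in the latter.

Sections~\ref{sec:base} and~\ref{sec:stringy} prove Theorem~\ref{thm:main}.
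Sections~\ref{sec:kahler} and~\ref{sec:descent} treat the K\"ahler criterion and
base change, and Section~\ref{sec:examples} contains the examples.

\section{Preliminaries}\label{sec:preliminaries}

We shrink $\Delta$ whenever necessary. Homology and cohomology have rational
coefficients. \emph{Nef} means of nonnegative degree on every compact curve. We
regard compact Moishezon spaces as algebraic spaces, and recall that a Moishezon
manifold is K\"ahler if and only if it is projective.

\subsection{The stable model}\label{subsec:model}

We use the following facts from \cite[Propositions~3.1 and~5.2,
Lemmas~3.2 and~5.3]{Li}. The manifold $X_0$ is Moishezon, and all pluricanonical
sections on $X_0$ extend to $\X$. The relative Proj of the canonical algebra is a
normal space $Y$, flat and projective over $\Delta$. It agrees with $\X$ over
$\Delta^*$, and $Y_0=\Proj R(X_0,K_{X_0})$ has canonical singularities. By
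separatedness of the moduli of stable varieties \cite{KollarFamilies}, $Y$ depends
only on the punctured family and commutes with base change.

Put $B=\mathbf B(K_{X_0})$. For a sufficiently divisible $m$ there are sections
\[
 \sigma=(\sigma_0,\dots,\sigma_l),\qquad \sigma_i\in H^0(\X,mK_{\X}),
\]
whose common zero set is exactly $B\subset X_0$. In particular, every curve in $\X$
of negative canonical degree lies in $B$. By the negativity lemma, $B$ is empty if
and only if $K_{X_0}$ is nef; see the proof of \cite[Lemma~3.2]{Li}. In that case
we have a morphism $f\colon\X\to Y$ with $K_{\X}=f^*K_Y$.

\begin{lemma}\label{lem:milnor}
Suppose $B=\varnothing$. Then $f_0\colon X_0\to Y_0$ is semismall. If
$M_y\subset X_t$ is the Milnor fiber of $g$ at $y\in Y_0$, there is an isomorphism
$H_*(f^{-1}(y))\simeq H_*(M_y)$ compatible with $H_*(X_0)\simeq H_*(X_t)$.
\end{lemma}

\begin{proof}
Nearby cycles commute with proper direct image, and $\pi$ is smooth. Hence
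$Rf_{0*}\Q_{X_0}\simeq R\psi_g\Q_Y$. Taking stalks gives the second assertion.
The complex $R\psi_g\Q_Y[n]$ is perverse, and a compact fiber of dimension $k$ has
nonzero $H^{2k}$. The locus of $k$-dimensional fibers therefore has dimension at
most $n-2k$, which is semismallness.
\end{proof}

\subsection{Rational curves}\label{subsec:curves}

We need three standard facts. First, the deformations in $\X$ of a rational curve
$C$ form a family of dimension at least
\begin{equation}\label{eq:lower}
 n-2-K_{\X}\cdot C.
\end{equation}
See \cite[II.1]{KollarCurves} and \cite[Lemma~5.1]{LLR}.

Second, let $\mathcal R$ be an irreducible family of rational curves covering a
projective variety $Z$ and contracted by a morphism $\phi$ from $Z$. If the curves
through a general point form a proper family, bend-and-break \cite[IV.2]{KollarCurves}
shows that they sweep out a set of dimension at least $\dim\mathcal R+2-\dim Z$.
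This set lies in a fiber of $\phi$, so
\begin{equation}\label{eq:upper}
 \dim\mathcal R+2\le2\dim Z-\dim\phi(Z).
\end{equation}

Third, the fibers of a projective resolution of a variety with canonical
singularities are rationally chain connected \cite{HM}.

\subsection{Quasi-log schemes}\label{subsec:qlog}

Let $[T,\omega]$ be a projective quasi-log scheme with non-qlc locus $T_{-\infty}$.
We use the following results of Ambro and Fujino.

\emph{Cone theorem} \cite[Theorem~1.6]{FujinoCone}. The cone $\NE(T)$ is the sum of
$\NE(T)_{\omega\ge0}$, the image of $\NE(T_{-\infty})$, and rays spanned by
$\omega$-negative rational curves.

\emph{Basepoint-free theorem} \cite[Theorem~6.5.1]{FujinoBook}. Let $L$ be a nef
line bundle such that $kL-\omega$ is ample for some $k>0$. If $L^k|_{T_{-\infty}}$
is globally generated for all $k\gg0$, then so is $L^k$.

\emph{Vanishing} \cite[\S5.6]{FujinoBook}. Let $(S,\Gamma)$ be a projective simple
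normal crossing pair with $\Gamma$ a boundary, and let $p\colon S\to T$ be a
morphism to a projective scheme. If $N$ is Cartier and $N-K_S-\Gamma$ is
$\Q$-linearly equivalent to the pullback of an ample $\Q$-divisor, then
$H^i(T,p_*\OO_S(N))=0$ for $i>0$.

\section{Projective base schemes}\label{sec:base}

In this section we assume condition (1) of Theorem~\ref{thm:main}, and suppose for
a contradiction that $B\ne\varnothing$. Write $K=K_{X_0}$, and let $I_B\subset\OO_{X_0}$
be the reduced ideal of $B$.

\subsection{A contraction of the base scheme}

\begin{proposition}\label{prop:contraction}
There are a projective subscheme $B'\subset X_0$ supported on $B$, with ideal
contained in $I_B^3$, an ample line bundle $A$ on $B'$, a rational number $\tau>0$,
and a morphism $\phi\colon B'\to\PP^N$ such that
\begin{enumerate}
\item $\phi^*\OO(1)$ is a positive multiple of $K+\tau A$;
\item $\phi$ contracts a rational curve.
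\end{enumerate}
\end{proposition}

\begin{proof}
Choose a smooth projective modification $p\colon W\to X_0$ with
\[
 K_W=p^*K+E,\qquad p^*K\sim_{\Q}H+F,
\]
where $H$ is semiample, $F\ge0$ is the fixed part, $p(\Supp F)=B$, and $E+F$ has
simple normal crossing support. Let $0=\lambda_0<\lambda_1<\cdots$ be the values at
which $\lfloor\lambda F\rfloor$ changes. Put
\[
 N_j=E-\lfloor\lambda_jF\rfloor,\qquad \J_j=p_*\OO_W(N_j),\qquad B_j=V(\J_j).
\]
These are multiplier ideals of the base ideal. Thus $B_0=\varnothing$, and Skoda's
theorem gives $\J_r\subset I_B^3$ for some $r$. Set $B'=B_r$, and choose an ample
line bundle $A$ on it.

For $1\le j\le r$, take a general $H_j\sim_{\Q}\lambda_jH$ with coefficients less
than one, and put $D_j=p_*(\lambda_jF+H_j)\sim_{\Q}\lambda_jK$. The non-klt scheme
of $(X_0,D_j)$ is $B_j$. Its non-lc scheme is supported on $\Supp B_{j-1}$. By
adjunction \cite[\S6.3]{FujinoBook},
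\[
 [B_j,(1+\lambda_j)K]
\]
is a quasi-log scheme whose non-qlc locus is this non-lc scheme. Adjunction is a
local statement that uses only relative vanishing for $p$, so it does not require
$X_0$ to be projective.

Since $K$ is negative on some curve in $B$, the number
\[
 \tau=\min\{s\ge0:K+sA\text{ is nef on }B\}
\]
is positive. The class $D=K+\tau A$ is nef and not ample on $B'$. Let $j$ be the
least index for which $D|_{B_j}$ is not ample. Then $D$ is positive on the nonzero
elements of $\NE(B_j)_{K\ge0}$, and it is ample on the non-qlc locus. By the cone
theorem, $D\cdot C=0$ for some rational curve $C\subset B_j$. In particular $\tau$
is rational. Let $L$ be a positive multiple of $D$ that is a line bundle on $B'$.
For each $j$, the class $kL-(1+\lambda_j)K$ is ample when $k\gg0$.

We prove by induction on $j$ that $L^k|_{B_j}$ is globally generated for $k\gg0$.
The divisor $S_j=N_{j-1}-N_j$ is reduced and has no component in common with
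$\{\lambda_jF\}$. Local vanishing gives $R^1p_*\OO_W(N_j)=0$, hence
\[
 \J_{j-1}/\J_j=p_*\OO_{S_j}(N_{j-1}).
\]
Moreover,
\[
 N_{j-1}|_{S_j}\sim_{\Q}K_{S_j}+(\{\lambda_jF\}+H_j)|_{S_j}-(1+\lambda_j)p^*K|_{S_j}.
\]
The vanishing theorem of Section~\ref{subsec:qlog}, applied to $S_j\to B$, yields
\[
 H^1\bigl(B_j,(\J_{j-1}/\J_j)\otimes L^k\bigr)=0\qquad(k\gg0).
\]
Thus every section of $L^k$ on $B_{j-1}$ lifts to $B_j$. By induction these lifts
have no common zero on $\Supp B_{j-1}$, so they generate $L^k$ on the non-qlc
locus. The basepoint-free theorem completes the induction.

The morphism defined by $L^k$ on $B'$ contracts $C$, as required.
\end{proof}

\subsection{Stein open sets in the nearby fibers}

\begin{proposition}\label{prop:stein}
Every irreducible subvariety $Z\subset B$ satisfies
\[
 2\dim Z-\dim\phi(Z)\le n.
\]
\end{proposition}

\begin{proof}
Put $z=\dim Z$ and $e=\dim\phi(Z)$. We construct a compact cycle of real dimension
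$2z-e$, and move it into a Stein open subset of $X_t$ in which it is not a boundary.

\smallskip\noindent\emph{Step 1. The cycle.}
Choose an affine chart $\C^N\subset\PP^N$, with coordinates $w_1,\dots,w_N$,
containing a general point $b$ of $\phi(Z)$. Choose affine linear functions
$u_1,\dots,u_e$ that vanish at $b$ and give local coordinates on $\phi(Z)$. Let
$\widetilde Z\to Z$ be a resolution. Near $b$ the map $\widetilde Z\to\phi(Z)$ is a
proper submersion. Let $\Sigma\subset\widetilde Z$ be the inverse image of a small
torus $\{|u_1|=\cdots=|u_e|=\delta\}$ around $b$. It is a compact oriented manifold
of dimension $2z-e$.

Put $w_0=(u_1\cdots u_e)^{-1}$. Then $\sum_{i=0}^N|w_i|^2$ is an exhaustion of
$\Omega=\{u_1\cdots u_e\ne0\}\subset\C^N$. Fix $c$ larger than its maximum on the
torus, and define the compact set
\[
 Q=\Bigl\{x\in B\cap\phi^{-1}(\Omega):\sum|w_i(\phi(x))|^2\le c+1\Bigr\}.
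\]

\smallskip\noindent\emph{Step 2. Smooth extensions.}
Over $\C^N$ the bundle $\phi^*\OO(1)$ is trivial, so there a negative power of $K$
is isomorphic to a positive power of $A$. Hence sections $s_i$ of some $K^{-a}$,
with $a>0$, embed the open subscheme $\phi^{-1}(\Omega)\subset B'$ in projective space.

Lift the $s_i$, $w_i\circ\phi$ and $u_i\circ\phi$ locally to holomorphic objects on
$X_0$, and patch the lifts with a partition of unity. Extend the results smoothly
to a neighborhood of $Q$ in $\X$, and call them $\tilde s_i$, $\tilde w_i$,
$\tilde u_i$. Two local lifts differ by a section of $I_B^3$. Therefore, at every
point $x\in B$ near $Q$, these objects have the same two-jets along $X_0$ as
holomorphic ones. Also, the Zariski tangent space of $B'$ at $x$ is all of $T_xX_0$.

It follows that the $\tilde s_i$ define a smooth metric $h$ on $K_{\X}$ near $Q$
whose curvature form $-\omega$ is negative definite on $T_xX_0$. Likewise
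\[
 \rho=\sum_{i=0}^N|\tilde w_i|^2
\]
satisfies $dd^c\rho\ge0$ on $T_xX_0$. Let $d$ be the distance to $B$ in $\X$ for some
Riemannian metric. On a sufficiently small neighborhood of $Q$, the closed form
$\omega$ is positive on all fibers, and smoothness gives
\begin{equation}\label{eq:rho}
 dd^c\rho|_{X_t}\ge-C_1d\,\omega|_{X_t}.
\end{equation}

\smallskip\noindent\emph{Step 3. A strictly plurisubharmonic function.}
The sections $\sigma$ vanish only on $B$. By the \L ojasiewicz inequality,
$d^k\le C_2|\sigma|_h$ near $Q$ for some $k$. Choose $\varepsilon>0$ with
$2k\varepsilon<1$, and put $\psi=|\sigma|_h^{2\varepsilon}$. For $t\ne0$ the function
$\psi$ is smooth and positive on $X_t$, and
\begin{equation}\label{eq:psi}
 dd^c\psi|_{X_t}\ge\varepsilon\psi\,dd^c\log|\sigma|_h^2\big|_{X_t}
 \ge C_3\,d^{2k\varepsilon}\omega|_{X_t}
\end{equation}
with $C_3>0$. When $d$ is small, \eqref{eq:psi} dominates the error in \eqref{eq:rho}.
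We can therefore choose a relatively compact neighborhood $U$ of $Q$ such that
$\rho+C\psi$ is strictly plurisubharmonic on $U\cap X_t$ for all $C\ge1$ and $t\ne0$.
We also require that all of the above data be defined near $\overline U$, that the
$\tilde u_i$ have no zeros there, and that $\overline U\cap B\subset\phi^{-1}(\Omega)$.

On $\partial U\cap B$ we have $\rho>c$. Thus $\psi$ is positive on the compact set
$\partial U\cap\{\rho\le c\}$, and we may fix $C\ge1$ with $\rho+C\psi>c$ on $\partial U$.
For $t\ne0$, the function $\rho+C\psi$ is then a proper map from
\[
 V_t=\{x\in U\cap X_t:\rho(x)+C\psi(x)<c\}
\]
to $[0,c)$. By Grauert's solution of the Levi problem, $V_t$ is Stein. The
Andreotti--Frankel theorem gives
\begin{equation}\label{eq:AF}
 H_j(V_t)=0\qquad(j>n).
\end{equation}

\smallskip\noindent\emph{Step 4. The period.}
On the image of $\Sigma$ we have $\psi=0$ and $\rho<c$. For small $t$, an Ehresmann
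trivialization therefore moves $\Sigma$, inside $U$, to a cycle $\Sigma_t$ in $V_t$.
The form
\[
 \beta=\omega^{z-e}\wedge d\arg\tilde u_1\wedge\cdots\wedge d\arg\tilde u_e
\]
is closed on $U$. If $\widetilde Z_b$ is the fiber over $b$, then
\[
 \int_{\Sigma_t}\beta=\int_\Sigma\beta
 =\pm(2\pi)^e\int_{\widetilde Z_b}\omega^{z-e}\ne0,
\]
because $-K$ is ample on the fibers of $\phi$. Hence $H_{2z-e}(V_t)\ne0$, and
\eqref{eq:AF} gives $2z-e\le n$.
\end{proof}

\subsection{Deformation of a negative curve}

\begin{proposition}\label{prop:case-one}
Under condition {\rm(1)} of Theorem~\ref{thm:main}, the set $B$ is empty.
\end{proposition}

\begin{proof}
Suppose not. Among the rational curves in $B$ contracted by $\phi$, choose $C$ of
least $A$-degree. We have $K\cdot C=-\tau A\cdot C<0$. By \eqref{eq:lower}, $C$ moves
in $\X$ in a family of dimension at least $n-1$. Every member has negative canonical
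degree, so it lies in $B$. It has degree zero for $K+\tau A$, so it is contracted by $\phi$.

Thus the space of rational curves on the projective variety $B$ has an irreducible
component $\mathcal R$ through $C$ of dimension at least $n-1$. Minimality of the
degree makes $\mathcal R$ proper. If $Z$ is the locus that it sweeps out, then
\eqref{eq:upper} gives
\[
 2\dim Z-\dim\phi(Z)\ge n+1.
\]
This contradicts Proposition~\ref{prop:stein}.
\end{proof}

\section{Minimal models with quotient singularities}\label{sec:stringy}

For a complex algebraic space $T$, let $P(T)\in\mathbb Z[u]$ be its virtual
Poincar\'e polynomial. If $T$ is compact and $H^j(T)$ is pure of weight $j$ for all
$j$, then $P(T)=\sum b_j(T)u^j$. If $T$ is nonempty, $P(T)$ has positive leading
coefficient. All inequalities between functions of $u$ below are meant for large real $u$.

Let $Y'\to Y$ be as in condition (3). Choose a common resolution
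\[
 p\colon W\to\X,\qquad q\colon W\to Y',
\]
projective over $\Delta$ and isomorphic over $\Delta^*$, such that the central fiber
$W_0$ has simple normal crossing support $\bigcup E_i$. Since $Y'$ is crepant over $Y$,
\begin{equation}\label{eq:fixed}
 p^*K_{\X}=q^*K_{Y'}+\sum f_iE_i,\qquad f_i\ge0,
\end{equation}
where $m\sum f_iE_i$ is the fixed divisor of the sections $\sigma$. Thus
$B=\varnothing$ exactly when all the $f_i$ vanish.

\begin{lemma}\label{lem:betti}
We have $P(Y'_0)\ge P(X_0)$.
\end{lemma}

\begin{proof}
Each of $W$, $\X$ and $Y'$ has the cohomology of its central fiber. Since $\X$ is smooth,
\[
 H^j(W)=p^*H^j(\X)\oplus\ker p_*.
\]
The first summand is pure of weight $j$, because $X_0$ is a Moishezon manifold. The
second restricts to zero over $\Delta^*$. It therefore lies in the image of
\[
 H^j_{W_0}(W)\simeq H_{2n+2-j}(W_0)(-n-1),
\]
which has weights at least $j$. As $W_0$ is compact, $H^j(W_0)$ has weights at most
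$j$. Consequently it is pure.

The space $Y'$ is a rational homology manifold, so $q_*$ is defined and
$q_*q^*=\mathrm{id}$. Hence $H^j(Y'_0)$ embeds in $H^j(W_0)$ and is pure as well.
The map $q_*p^*\colon H^j(\X)\to H^j(Y')$ commutes with restriction to $X_t$ for
$t\ne0$. It is injective, because $H^j(\X)\to H^j(X_t)$ is an isomorphism. Thus
$b_j(Y'_0)\ge b_j(X_0)$ for every $j$.
\end{proof}

\begin{proposition}\label{prop:case-three}
Under condition {\rm(3)} of Theorem~\ref{thm:main}, the set $B$ is empty.
\end{proposition}

\begin{proof}
For a nonempty index set $I$, let $E_I^\circ$ be the set of points that lie on $E_i$
precisely for $i\in I$. Given positive rational numbers $c=(c_i)$, put
\[
 S(c)=\sum_{I\ne\varnothing}P(E_I^\circ)\prod_{i\in I}\frac{u^2-1}{u^{2c_i}-1}.
\]
Let $a_i$ be the log discrepancy of $E_i$ over $\X$. By \eqref{eq:fixed}, its log
discrepancy over $Y'$ is $a_i+f_i$. The change of variables formula for stringy
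invariants \cite{Batyrev} gives
\[
 S(a)=P(X_0).
\]
Yasuda's theorem \cite{Yasuda} identifies the stringy invariant of a space with
quotient singularities with the orbifold invariant of its canonical smooth stack.
Along the central fiber it reads
\[
 S(a+f)=P(Y'_0)+\sum_\alpha P(T_\alpha)u^{2s_\alpha}\ge P(Y'_0),
\]
where the $T_\alpha$ are the coarse spaces of the twisted sectors and the $s_\alpha$
are their ages.

These formulas are usually stated in the algebraic category, and they apply here
for the following reason. Our spaces are Moishezon over $\Delta$, so their
completions along the central fiber come from algebraic spaces over $\C[[t]]$.
Artin approximation replaces them by spaces over an algebraic curve without changing
any prescribed infinitesimal neighborhood of that fiber.

Every nonzero term of $S(c)$ is positive and strictly decreasing in each $c_i$ that
occurs in it. If some $f_i$ were positive, we would obtain
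\[
 P(Y'_0)\le S(a+f)<S(a)=P(X_0),
\]
contrary to Lemma~\ref{lem:betti}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:case-one} and~\ref{prop:case-three} give $B=\varnothing$ under
(1) and (3). Assume (2). A base change does not alter $X_0$, so we may suppose that the
other smooth limit is the central fiber of a family $\X'\to\Delta$ with the same
stable model $Y$. If $X'_0$ is K\"ahler, it is projective, and $K_{X'_0}$ is semiample
by case (1). If $K_{X'_0}$ is nef, it is semiample by Section~\ref{subsec:model}. In
either case $\X'\to Y$ is a crepant modification with smooth source. Hence (3) holds
and $B=\varnothing$. Semismallness is Lemma~\ref{lem:milnor}.
\end{proof}

\section{The K\"ahler criterion}\label{sec:kahler}

Assume that $K_{X_0}$ is semiample. Although $f_0\colon X_0\to Y_0$ need not be
projective, finitely many curves control its relative positivity. The maximal-ratio
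argument below is the familiar one behind the negativity lemma; compare
\cite[Proposition~9.4]{Graf}.

\begin{lemma}\label{lem:finite-curves}
There are rational curves $C_1,\dots,C_r$ contracted by $f_0$ such that every
$\Q$-line bundle $L$ on $X_0$ with $L\cdot C_\nu\ge0$ for all $\nu$ is semiample over $Y_0$.
\end{lemma}

\begin{proof}
Let $T\to Y_0$ be a projective $\Q$-factorial terminalization. Both $T$ and $X_0$
extract exactly the crepant divisors over $Y_0$, so they are isomorphic in
codimension one. By \cite{BCHM}, $T$ is a Mori dream space over $Y_0$. Thus there are
finitely many birational contractions $T\dashrightarrow T_i$ over $Y_0$ such that every
$\Q$-divisor on $T$ has one of the $T_i$ as a relative good minimal model. Each $T_i$
is $\Q$-factorial and crepant over $Y_0$, hence has canonical singularities.

For each $i$ fix a smooth projective common resolution
\[
 p_i\colon W_i\to X_0,\qquad q_i\colon W_i\to T_i,
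\]
and an effective $q_i$-exceptional divisor $G_i$ with $-G_i$ ample over $T_i$. Its
support is $\Exc q_i$. For each component $E$ of $G_i$, choose a $q_i$-contracted
rational curve $C_{i,E}$ through a general point of $E$. Such a curve exists by
Section~\ref{subsec:curves}, and it lies in no other component of $G_i$. Let the
$C_\nu$ be those images $p_i(C_{i,E})$ that are curves.

Given $L$, choose $i$ so that $T_i$ is a good minimal model of its strict transform.
The transform $L_i$ on $T_i$ is semiample over $Y_0$, and
\[
 p_i^*L=q_i^*L_i+F_L
\]
with $F_L$ exceptional for $q_i$. Since $-F_L$ is $p_i$-nef and $p_{i*}F_L\ge0$, the
negativity lemma gives $F_L\ge0$.

Suppose $F_L\ne0$. Let $c>0$ be least with $cG_i-F_L\ge0$, and let $E$ be a component
of $G_i$ that does not occur in this difference. Then
\[
 p_i^*L\cdot C_{i,E}=F_L\cdot C_{i,E}\le cG_i\cdot C_{i,E}<0,
\]
so $L$ is negative on some $C_\nu$. Under the hypothesis of the lemma we therefore
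have $F_L=0$. Then $p_i^*L$ is semiample over $Y_0$, and so is $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kahler}]
A K\"ahler form has positive integral on every nonzero effective cycle. Conversely,
assume that no nonzero effective sum of rational curves is homologous to zero.
Then no such sum is numerically trivial. Indeed, $H^2(X_0)$ is a polarizable Hodge
structure, and the class of a curve annihilates its transcendental part.

By convex duality there is a $\Q$-line bundle $L$ with $L\cdot C_\nu>0$ for every
$\nu$. By Lemma~\ref{lem:finite-curves}, $L$ defines a contraction $h\colon X_0\to Y_L$,
where $Y_L$ is normal and projective over $Y_0$. This model is crepant over $Y_0$, so
it has canonical singularities. If $h$ were not an isomorphism, it would contract a
rational curve $C$: apply rational chain connectedness on a projective resolution
dominating $X_0$. For any line bundle $L'$ and small rational $\varepsilon>0$, both
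$L\pm\varepsilon L'$ are semiample over $Y_0$ by the lemma. Since $L\cdot C=0$, this
forces $L'\cdot C=0$. Thus $C$ would be numerically trivial, which was excluded. Hence
$X_0\simeq Y_L$ is projective.

Now suppose that $X_0$ is projective, and let $Z$ be an irreducible component of
$\Exc f_0$. Choose a contracted rational curve of least degree through a very general
point of $Z$. Its deformations in $\X$ have canonical degree zero, so they are
contracted by $f$. By \eqref{eq:lower} it belongs to an irreducible family of dimension
at least $n-2$, whose locus is $Z$. The members through the very general point form a
proper family by minimality. Inequality \eqref{eq:upper} and semismallness give
\[
 2\dim Z-\dim f_0(Z)=n.
\]
Since $f_0$ is crepant, $f_0(\Exc f_0)=\Sing Y_0$. Every component of $\Sing Y_0$ is
therefore some $f_0(Z)$, and it has codimension $2(\dim Z-\dim f_0(Z))$.
\end{proof}

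\section{Descent along a base change}\label{sec:descent}

\begin{proof}[Proof of Theorem~\ref{thm:descent}]
Let $Y_d$ be the pullback of $Y$ by $t=s^d$, and let $\X$ be a smooth family over the
$s$-disc that agrees with $Y_d$ for $s\ne0$. Then $Y_d$ is its stable model. By
\cite[Theorem~6.9]{Li}, $K_{X_0}$ has no stable fixed divisor, and every divisor
contracted by $X_0\dashrightarrow Y_0$ has a center of codimension two in $Y_0$ and
discrepancy zero. There are no such divisors, since $Y_0$ is nonsingular in
codimension two.

Hence there is an analytic subset $I\subset X_0$, of codimension at least two, outside
which $X_0\dashrightarrow Y_0$ is an open embedding into the smooth locus. By the
inverse function theorem, $\X\setminus I$ is an open subset of $Y_d$ whose complement
lies in $Y_0$. The group $\mu_d$ acts on $Y_d$ and fixes $Y_0$ pointwise. It therefore
acts on $\X\setminus I$, fixing $X_0\setminus I$ pointwise.

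We extend each $\gamma\in\mu_d$ across $I$. At $x\in I$ choose a coordinate polydisc with
coordinates $(z',z'',s)$, where $z'\in\C^2$, such that the plane $\{z''=0,\ s=0\}$ meets
$I$ only at $x$. A small sphere $\{|z'|=r\}$ in this plane is fixed pointwise by $\gamma$.
For small $\varepsilon$, the map $\gamma$ thus sends the shell
\[
 \{r-\varepsilon<|z'|<r+\varepsilon,\ |z''|<\varepsilon,\ |s|<\varepsilon\}
\]
into the polydisc. By Hartogs' theorem its components extend to the region
$|z'|<r+\varepsilon$. By the maximum principle the extension still takes values in the
polydisc. It agrees with $\gamma$ off $I$ by the identity theorem.

Thus $\mu_d$ acts holomorphically on $\X$, fixes $X_0$ pointwise, and multiplies $s$ by
roots of unity. Averaging local coordinates on $X_0$ gives coordinates $(z,s)$ in which
$z$ is invariant. So $\X/\mu_d$ is a manifold with coordinates $(z,t)$. It is smooth and
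proper over the $t$-disc, has central fiber $X_0$, and agrees with $Y$ over $\Delta^*$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:filling}]
Suppose that a smooth limit exists after a base change. By Theorem~\ref{thm:descent}
there is a smooth family $\X\to\Delta$ with stable model $Y$. Theorem~\ref{thm:main}(3),
with $Y'=Y$, gives a crepant morphism $f\colon\X\to Y$ that contracts no divisor.
A fiber $f^{-1}(y)$ of dimension $k>0$ would have nonzero $H^{2k}$. On the other hand,
semismallness of $f_0$ makes $f$ a small resolution in the sense of intersection
cohomology. As $Y$ is a rational homology manifold, this gives $Rf_*\Q_{\X}=\Q_Y$.
Hence $f$ is finite, and therefore an isomorphism. Then $Y_0=X_0$ is smooth, a contradiction.
\end{proof}

\section{Families with no K\"ahler smooth limit}\label{sec:examples}

\subsection{The Hilbert square of a quartic pencil}

We start from the construction of \cite[Section~8]{Li}. Let $S_t\subset\PP^3$ be a pencil
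of smooth quartics as in \cite[Lemma~8.1]{Li}, so that $S_0$ contains exactly one line
$\ell$ and the other members contain none. Put $\mathcal H=\Hilb^2(\mathcal S/\Delta)$
and $G=\Gr(2,4)$. The secant map $\Phi\colon\mathcal H\to G\times\Delta$ is finite except
that it contracts the plane $P=\ell^{[2]}$. The relative canonical bundle of $\mathcal H$
is trivial.

Let $V$ be the space of binary quadratic forms. By \cite[Proposition~8.3]{Li}, a
neighborhood of $P$ is a neighborhood of the zero section in
\[
 A=\{([q],q\otimes r):q,r\in V,\ q\ne0\}.
\]
Here $qr$ is the restriction of the quartic to the secant line, and $q$ defines the
length-two subscheme. Replacing $A$ by
\[
 A'=\{([r],q\otimes r):q,r\in V,\ r\ne0\}
\]
is a flop. It preserves smoothness over $\Delta$, and it changes the sign of the class of
a line in the zero section \cite[Proposition~8.7 and Lemma~8.8]{Li}.

The Beauville involution $\iota$ \cite{Beauville} sends a length-two subscheme to its
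residual in the secant line. It is holomorphic on $\mathcal H\setminus P$ and commutes with
$\Phi$. In the local model it interchanges $q$ and $r$. It therefore extends to an
isomorphism from $A$ to $A'$ that takes zero section to zero section.

\subsection{A free involution}

Choose general sections $s_1,\dots,s_5$ of $\OO_G(2)$. They have no common zero, since
$\dim G=4$, and none of them vanishes at $[\ell]$. By Bertini's theorem their pullbacks
define a relative simple normal crossing divisor on $\mathcal H$. Let
\[
 \mathcal Z=\{v_1^2=s_1,\ \dots,\ v_5^2=s_5\}
\]
be the associated cover, where each $v_i$ takes values in the pullback of $\OO_G(1)$.
It is smooth and projective over $\Delta$, and its relative canonical bundle is the
pullback of $\OO_G(5)$. Thus $Z_t$ is stable for $t\ne0$.

For $t\ne0$, the map $Z_t\to H_t$ is a tower of double covers branched along smooth ample
divisors. So $Z_t$ is connected, and $H_2(Z_t)\simeq H_2(H_t)$ by the Lefschetz theorem for
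cyclic covers \cite[Proposition~1.11]{LS}. The inverse image of $P$ consists of $32$
disjoint planes, each with local model $A$. Their lines have the same image in
$H_2(\mathcal H)$. They therefore all determine one class $\gamma\in H_2(Z_t)$.

Off these planes, $j=(\iota,-v_1,\dots,-v_5)$ is a holomorphic involution. It pairs the
punctured neighborhoods of the $32$ planes. Flop one plane in each of the $16$ pairs, and
call the resulting smooth family $\X\to\Delta$. By the local description of $\iota$, the map
$j$ extends to a holomorphic involution of $\X$. It has no fixed point, because the $v_i$
have no common zero. It takes a line in an unflopped plane, of class $\gamma$, to a line in
a flopped plane, of class $-\gamma$. Hence
\begin{equation}\label{eq:sign}
 j_*\gamma=-\gamma.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Put $\mathcal M=\X/\langle j\rangle$. This is a smooth family of fourfolds with stable
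punctured fibers. Its canonical bundle is semiample, and the morphism to its stable model
$Y$ contracts exactly $16$ planes. By \eqref{eq:sign}, the lines in these planes vanish in
$H_2(M_0)$. Let $y\in Y_0$ be the image of one of the planes. By Lemma~\ref{lem:milnor}, the
Milnor fiber $M_y$ has the homology of $\PP^2$, and the map
\begin{equation}\label{eq:zero}
 H_2(M_y)\longrightarrow H_2(M_t)
\end{equation}
is zero.

Let $M'_0$ be any smooth limit after a finite base change. Such a base change does not
affect $Y_0$ or the Milnor fiber. By Theorem~\ref{thm:main}(2) there is a canonical morphism
$f'_0\colon M'_0\to Y_0$. By Lemma~\ref{lem:milnor}, its fiber over $y$ has the homology of
$\PP^2$. This fiber is a Moishezon space of positive dimension, so it contains a curve. The
same lemma and \eqref{eq:zero} show that the curve vanishes in $H_2(M'_0)$. Thus $M'_0$ is
not K\"ahler, which proves the theorem for $n=4$.

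For $n>4$, multiply $\mathcal M$ by a stable manifold $T$ of dimension $n-4$. The stable
model becomes $Y\times T$. The Milnor fiber at a point of $\{y\}\times T$ is $M_y$ times a
ball, so the map \eqref{eq:zero} is still zero and the same argument applies.
\end{proof}

\end{document}
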